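\documentclass{lmcs}
\usepackage{amssymb}

\newcommand{\pa}{\mathbin{\wp}}
\newcommand{\sq}{\mathbin{\triangleleft}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Pom}{\mathrm{P}}

\begin{document}

\title{On interpolation in noncommutative extensions of linear logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
System BV and Pomset logic extend multiplicative linear logic with a self-dual noncommutative connective. They lack sequent calculi of the ordinary kind, and to our knowledge it has not been known whether they satisfy Craig's interpolation theorem. We show that they do not. One implication in five variables refutes interpolation for BV, for Pomset logic, for every logic between them, and for the extensions NEL and MAV of BV with exponentials and additives.

Finitely many new multiplicative connectives cannot repair the failure. For every $n\geq3$ we give a theorem of BV all of whose interpolants, in any language of multiplicative connectives on coherence spaces, contain a connective of arity at least $n$. The tool is Slavnov's decoration of a sequent by a reachability relation. Each subformula of an interpolant turns out to determine a module of this relation, however often the variables are repeated. Conversely, once all decorations are admitted as connectives, interpolation is restored.
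\end{abstract}

\maketitle

\section{Introduction}
A logic has the \emph{Craig interpolation property} if every provable implication $A\multimap B$ factors through a formula written in the variables common to $A$ and $B$. In substructural logic this is usually a by-product of cut-elimination. Roorda obtained it, by induction on cut-free sequent proofs, for the Lambek calculus~\cite{RoordaThesis} and for linear logic~\cite{Roorda}. Deep inference offers a second route. In classical logic~\cite{Brunnler} and in multiplicative exponential linear logic~\cite{StrassburgerThesis}, a derivation can be rearranged so that it first only removes variables and then only introduces them.

We consider the logics with a self-dual noncommutative connective \emph{seq}, written here as $\sq$. The two basic ones are Retor\'e's \emph{Pomset logic}~\cite{Retore}, defined by proof-nets, and Guglielmi's deep inference system \emph{BV}~\cite{Guglielmi}. The system \emph{NEL}~\cite{NEL} adds exponentials to BV, and \emph{MAV}~\cite{Horne} adds additives. All four admit cut-elimination. However, Tiu proved that no shallow system captures BV~\cite{Tiu}, so the first route is closed. More recently Nguy\~{\^e}n and Stra{\ss}burger showed that BV is strictly weaker than Pomset logic, and that provability in the latter is $\Sigma_2^p$-complete~\cite{NS}. These results do not decide interpolation, and we know of no earlier answer for any of the four systems.

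\subsection{A counterexample}
We show that the answer is negative for all of them. The implication
\begin{equation}\label{small}
\bigl(x\pa(z\otimes r^\bot)\bigr)\otimes(r\sq y)\ \multimap\ \bigl(y\otimes(q\pa z)\bigr)\pa(x\sq q^\bot)
\end{equation}
is a theorem of BV and has no interpolant in any of these logics.

The reason is easy to guess. If we erase one of the common variables $z$, $x$, $y$, the natural interpolant of what remains is, respectively,
\[x\sq y,\qquad y\otimes z,\qquad x\pa z.\]
A formula containing each of $x,y,z$ once has only two connectives, so it cannot show three different relations between its variables. This is the triangular property of relation webs~\cite{Guglielmi}. But an interpolant may repeat its variables any number of times, with both polarities, and may contain exponentials. Our main task is to show that this does not help.

\subsection{Decorated sequents}
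The method comes from Slavnov~\cite{Slavnov}. To obtain a sequent calculus for Pomset logic, he \emph{decorates} a sequent with a relation of \emph{reachability} between vectors of its formulas. The relation records which vectors can be joined by disjoint paths in a proof-net, and it tells a context all it needs to know about the net. Interpolation is not discussed in that work.

We decorate the two halves of an implication, using a three-valued form of reachability based on Retor\'e's coherence semantics~\cite{Retore94,Retore21}. An interpolant must lie between the two decorations. When these determine a directed graph on the common variables, we prove that every subformula of the interpolant marks out a \emph{module} of the graph. If the graph is prime, the interpolant needs a connective with as many arguments as the graph has vertices. Since BV proves implications with arbitrarily large prime graphs, no finite supply of connectives is enough.

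Some other ingredients are borrowed. Prime graphs and partial orders have been studied as connectives in~\cite{AHS,AHMS}. Changing an assignment one occurrence at a time is a standard hybrid argument, and critical assignments were applied to linear derivations in~\cite{DS}. The model of Section~\ref{sec:exp} is adapted from non-uniform totality spaces~\cite{EJ}.

\section{Logics with seq}
\subsection{Language}
\emph{Literals} are variables $x$ and their duals $x^\bot$. The formulas of BV are built from literals and the unit $\I$ by $\otimes$, $\pa$ and $\sq$. Negation is defined by the De Morgan laws, with
\[\I^\bot=\I,\qquad (A\sq B)^\bot=A^\bot\sq B^\bot.\]
We write $A\multimap B$ for $A^\bot\pa B$, and we identify a sequent with the $\pa$ of its members.

\begin{defi}
Let $L$ be a set of formulas. An \emph{interpolant} of $A\multimap B$ in $L$ is a formula $C$ such that every variable of $C$ occurs in both $A$ and $B$, and both $A\multimap C$ and $C\multimap B$ belong to $L$. The set $L$ \emph{has Craig interpolation} if every implication in $L$ has an interpolant in $L$.
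\end{defi}

\subsection{System BV}
Let $\vdash$ be the least preorder on formulas with the following properties.
\begin{enumerate}[(i)]
\item Up to mutual entailment, $\otimes$ is associative and commutative, $\sq$ is associative, and $\I$ is a unit for both.
\item The connectives $\otimes$ and $\sq$ are monotone, and
\[(A\sq A')\otimes(B\sq B')\vdash(A\otimes B)\sq(A'\otimes B').\]
\item If $A\vdash B$ then $B^\bot\vdash A^\bot$. If $A\otimes B\vdash C^\bot$ then $A\otimes C\vdash B^\bot$.
\end{enumerate}
This is derivability in the symmetric system SBV. By cut-elimination~\cite{Guglielmi}, $A$ is a theorem of BV iff $\I\vdash A$, and $A\multimap B$ is a theorem iff $A\vdash B$. We use the familiar consequences
\[\I\vdash A\pa A^\bot,\qquad A\otimes(B\pa C)\vdash(A\otimes B)\pa C,\]
\begin{equation}\label{inter}
(A\pa B)\sq(A'\pa B')\vdash(A\sq A')\pa(B\sq B').
\end{equation}
With units inserted, (\ref{inter}) gives $A\sq B\vdash A\pa B$.

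\begin{lem}\label{pull}
For all formulas $Q,E,R$ and every literal $x$,
\[Q\sq E\sq R\ \vdash\ (Q\sq x\sq R)\pa(E\otimes x^\bot).\]
\end{lem}
\begin{proof}
Put $D=E\otimes x^\bot$. Then $E\vdash E\otimes(x^\bot\pa x)\vdash x\pa D$. Two applications of (\ref{inter}), with units inserted, give
\[Q\sq(x\pa D)\sq R\ \vdash\ \bigl((Q\sq x)\pa D\bigr)\sq R\ \vdash\ (Q\sq x\sq R)\pa D.\qedhere\]
\end{proof}

\subsection{Pomset logic and its expansions}
Let $T=\{-1,0,1\}$, with the usual order. The three values stand for the possible relations between two points of a coherence space: strictly incoherent, equal, strictly coherent.

\begin{defi}
A \emph{connective} of arity $k\geq1$ is a monotone map $f:T^k\to T$ such that $f(v)=0$ iff $v=0$. Its \emph{dual} is $f^\bot(v)=-f(-v)$.
\end{defi}

Such a map acts on coherence spaces. The web of the result is the product of the webs, and two tuples are compared by applying $f$ to the comparisons of their components.

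There are exactly four binary connectives, since only the values at $(1,-1)$ and $(-1,1)$ can be chosen. They are $\otimes$, $\pa$, $\sq$ and the reverse of $\sq$. Each is idempotent with unit $0$, and for $u=-w\neq0$ we have
\[u\otimes w=-1,\qquad u\pa w=1,\qquad u\sq w=w.\]
Some authors let the first argument of seq prevail. This is immaterial, because reversing all seqs preserves provability. Note that
\begin{equation}\label{res}
u\pa w\geq0\quad\mbox{iff}\quad u\geq-w.
\end{equation}

A \emph{signature} $\Sigma$ is a set of connectives that contains $\Sigma_0=\{\otimes,\pa,\sq\}$ and is closed under duals. Formulas over $\Sigma$ are built from literals and $\I$, with $f(A_1,\dots,A_k)^\bot=f^\bot(A_1^\bot,\dots,A_k^\bot)$.

A \emph{labelling} of a formula assigns an element of $T$ to each \emph{occurrence} of a literal. It gives every subformula a \emph{value}, where $\I$ has value $0$. The value is monotone in the labels, and it is $0$ exactly when all labels in the subformula are $0$.

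A \emph{linking} is a partition of the literal occurrences into pairs of dual literals. A labelling \emph{respects} a pair if it gives the two occurrences opposite labels.

\begin{defi}
A linking of $A$ is \emph{valid} if $A$ has value at least $0$ under every labelling that respects all its pairs. We write $\Pom(\Sigma)$ for the set of formulas over $\Sigma$ that have a valid linking.
\end{defi}

A labelling respecting a linking is the comparison of two experiments. So validity says that the results of the experiments always form a clique, and Retor\'e's semantic characterization of proof-nets takes the following form.

\begin{thm}[\cite{Retore94,Retore21}]
A linking over $\Sigma_0$ is valid iff it is a proof-net of Pomset logic. Thus $\Pom(\Sigma_0)$ is Pomset logic.
\end{thm}

Every theorem of BV belongs to $\Pom(\Sigma_0)$, see~\cite{StrassburgerThesis,NS}.

\subsubsection{Examples}\label{sec:ex}
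A \emph{split} is a pair of sequents $(\Gamma,\Delta)$ in which, taken together, each variable has exactly one positive and one negative occurrence. The variables $x_1,\dots,x_n$ common to $\Gamma$ and $\Delta$ are its \emph{ports}, and the others are \emph{private}. We require the ports to occur positively in $\Gamma$. The implication of the split is $\Delta^\bot\multimap\Gamma$.

Our first split has ports $x_1=x$, $x_2=y$, $x_3=z$, and its implication is (\ref{small}):
\[\Gamma_3=y\otimes(q\pa z),\ x\sq q^\bot;\qquad
\Delta_3=x^\bot\otimes(z^\bot\pa r),\ r^\bot\sq y^\bot.\]

For $n\geq4$ we take private variables $r_1,\dots,r_{n-1}$ and $q_{ij}$, where $1\leq i$ and $i+2\leq j\leq n$. Put
\[Q_i=q_{1i}^\bot\sq\dots\sq q_{i-2,i}^\bot,\qquad
R_i=q_{i,i+2}\pa\dots\pa q_{in},\qquad
E_i=r_{i-1}^\bot\sq r_i.\]
Empty expressions, as well as $r_0$ and $r_n$, are read as $\I$. Let $\Gamma_n$ consist of the formulas $B_i$ and $\Delta_n$ of the formulas $D_i$, where
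\[B_i=Q_i\sq x_i\sq R_i,\qquad D_i=E_i\otimes x_i^\bot\qquad(1\leq i\leq n).\]

\begin{lem}\label{provable}
For every $n\geq3$, the implication $\Delta_n^\bot\multimap\Gamma_n$ is a theorem of BV.
\end{lem}
\begin{proof}
For $n=3$, Lemma~\ref{pull} gives
\begin{align*}
r^\bot\sq(q\pa z)&\vdash(r^\bot\sq y^\bot)\pa\bigl((q\pa z)\otimes y\bigr),\\
(z^\bot\pa r)\sq q^\bot&\vdash(x\sq q^\bot)\pa\bigl((z^\bot\pa r)\otimes x^\bot\bigr).
\end{align*}
So it suffices to derive the $\pa$ of the two left-hand sides. We have
\begin{align*}
\I&\vdash(r^\bot\pa r)\sq(z\pa z^\bot)\sq(q\pa q^\bot)\\
&\vdash(r^\bot\sq z\sq q)\pa(r\sq z^\bot\sq q^\bot)\\
&\vdash\bigl(r^\bot\sq(q\pa z)\bigr)\pa\bigl((z^\bot\pa r)\sq q^\bot\bigr).
\end{align*}

For $n\geq4$, put $F_i=Q_i\sq E_i\sq R_i$. By Lemma~\ref{pull}, $F_i\vdash B_i\pa D_i$, so it suffices to derive $F_1\pa\dots\pa F_n$.

Give the variable $r_i$ the time $2i$, and the variable $q_{ij}$ the time $2i+1$. Let $F_{it}$ be the $\pa$ of the literals of $F_i$ that have time $t$. The literals of $Q_i$ have increasing times, all at most $2i-3$. Those of $E_i$ have times $2i-2$ and $2i$, and those of $R_i$ have time $2i+1$. Hence $F_i$ is $F_{i1}\sq\dots\sq F_{i,2n}$, up to associativity and units.

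The formula $H_t=F_{1t}\pa\dots\pa F_{nt}$ is a $\pa$ of pairs of dual literals, so $\I\vdash H_t$. Repeated use of (\ref{inter}) now gives
\[\I\vdash H_1\sq\dots\sq H_{2n}\vdash F_1\pa\dots\pa F_n.\qedhere\]
\end{proof}

\section{Decorated sequents}
\subsection{Reachability}
Let $(\Gamma,\Delta)$ be a split with ports $x_1,\dots,x_n$.

\begin{defi}
The \emph{decoration} of $\Gamma$ is the map $\gamma:T^n\to T$ defined as follows. The value $\gamma(v)$ is the least value of $\Gamma$ over the labellings that give each $x_i$ the label $v_i$ and respect the pairs of private literals. The decoration $\delta$ of $\Delta$ is defined in the same way, with $v_i$ labelling $x_i^\bot$.
\end{defi}

We read $\gamma(v)=-1$ as saying that the vector of ports labelled $1$ reaches the vector of ports labelled $-1$. The picture is that of paths which enter a formula at occurrences labelled $1$, leave it at occurrences labelled $-1$, and continue along private pairs. Unlike Slavnov's relation, ours forgets how the endpoints are matched and lets paths merge. The proofs below use only the definition.

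Let $e_1,\dots,e_n$ be the unit vectors. For $i\neq j$ we write
\[i\rightrightarrows_\Gamma j\ \mbox{ if }\ \gamma(e_i-e_j)=-1,\qquad
i\rightrightarrows_\Delta j\ \mbox{ if }\ \delta(e_i-e_j)=-1.\]

\begin{defi}
Let $G$ be a loopless directed graph on $\{1,\dots,n\}$. The split \emph{realizes} $G$ if, for all $i\neq j$,
\[(i,j)\in G\ \mbox{ implies }\ i\rightrightarrows_\Gamma j,\qquad
(i,j)\notin G\ \mbox{ implies }\ j\rightrightarrows_\Delta i.\]
\end{defi}

Put $\delta^\bot(v)=-\delta(-v)$. Both $\gamma$ and $\delta^\bot$ are monotone. Labelling all private literals by $0$ shows that
\begin{equation}\label{one}
\gamma(-e_i)=-1,\qquad\delta^\bot(e_i)=1.
\end{equation}
If the split realizes $G$, then for $i\neq j$ we also have
\begin{equation}\label{two}
\gamma(e_i-e_j)=-1\ \mbox{ if }(i,j)\in G,\qquad
\delta^\bot(e_i-e_j)=1\ \mbox{ if }(i,j)\notin G.
\end{equation}

A set $M$ of vertices is a \emph{module} of $G$ if, for all $a,b\in M$ and $k\notin M$,
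\[(a,k)\in G\iff(b,k)\in G,\qquad(k,a)\in G\iff(k,b)\in G.\]
The graph is \emph{prime} if its only modules are the empty set, the singletons and the set of all vertices.

\begin{lem}\label{prime}
For every $n\geq3$, the split $(\Gamma_n,\Delta_n)$ realizes a prime graph.
\end{lem}
\begin{proof}
In the labellings below, a private literal and its dual get opposite labels, and all labels not mentioned are $0$.

For $n=3$ take $G=\{(x,y),(y,z),(z,y)\}$. The relations $y\rightrightarrows_\Gamma z$, $z\rightrightarrows_\Gamma y$, $x\rightrightarrows_\Delta z$ and $z\rightrightarrows_\Delta x$ need no private labels. Labelling $q$ by $1$ gives $x\rightrightarrows_\Gamma y$, and labelling $r$ by $-1$ gives $x\rightrightarrows_\Delta y$. So the split realizes $G$. Each two-element set is distinguished by the third vertex, so $G$ is prime.

For $n\geq4$ take $G=\{(i,j)\mid j\geq i+2\}$. There are three cases for distinct $i$ and $j$.
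\begin{itemize}
\item Let $j\geq i+2$. Label $x_i$ by $1$, and $x_j$ and $q_{ij}$ by $-1$. Then $B_i$ and $B_j$ have value $-1$, and the other formulas of $\Gamma_n$ have value $0$. So $i\rightrightarrows_\Gamma j$.
\item Let $j=i+1$. Label $x_j^\bot$ and $r_i$ by $1$, and $x_i^\bot$ by $-1$. Then $D_i$ and $D_j$ have value $-1$, and the other formulas of $\Delta_n$ have value $0$. So $j\rightrightarrows_\Delta i$.
\item Let $j<i$. Label $x_j^\bot$ by $1$, and $x_i^\bot,r_j,\dots,r_{i-1}$ by $-1$. Then $D_j,\dots,D_i$ have value $-1$, and the other formulas of $\Delta_n$ have value $0$. So $j\rightrightarrows_\Delta i$.
\end{itemize}
Hence the split realizes $G$.

Call two vertices \emph{neighbours} if $G$ has no arc between them, that is, if they are consecutive. Suppose that $M$ is a proper module with at least two elements. Some $k\notin M$ is a neighbour of an element of $M$, and therefore of all of them. So $M=\{k-1,k+1\}$. Since $n\geq4$, one of $k-2$, $k+2$ is a vertex. It lies outside $M$ and is a neighbour of exactly one element of $M$, a contradiction.
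\end{proof}

\subsection{Wires of an interpolant}
We now fix a split realizing a graph $G$, a signature $\Sigma$, and an interpolant $C$ of $\Delta^\bot\multimap\Gamma$ in $\Pom(\Sigma)$. We also fix valid linkings of $C^\bot\pa\Gamma$ and of $\Delta\pa C$. We identify each occurrence in $C^\bot$ with the corresponding one in $C$. A labelling of $C$ induces the opposite labelling of $C^\bot$, under which $C^\bot$ has the opposite value.

Only ports occur in $C$. So the first linking pairs the private literals of $\Gamma$ with each other. It pairs the literal $x_i$ of $\Gamma$ with one positive occurrence of $x_i$ in $C$, which we call the \emph{first} occurrence. It divides the remaining occurrences in $C$ into pairs, which we call \emph{$\Gamma$-pairs}. In the same way the second linking determines a \emph{last} occurrence of each $x_i$, also positive, and \emph{$\Delta$-pairs}.

Write $C(\lambda)$ for the value of $C$ under a labelling $\lambda$. Validity and (\ref{res}) give two bounds.
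\begin{itemize}
\item[(U)] If $\lambda$ respects the $\Gamma$-pairs and the first occurrences carry the labels $v$, then $C(\lambda)\leq\gamma(v)$.
\item[(L)] If $\lambda$ respects the $\Delta$-pairs and the last occurrences carry the labels $v$, then $C(\lambda)\geq\delta^\bot(v)$.
\end{itemize}

Regard the pairs as edges between occurrences. Every occurrence lies in one pair of each kind, except that first occurrences lie in no $\Gamma$-pair and last occurrences in no $\Delta$-pair. The two members of a pair have the same variable. So the component of the first occurrence of $x_i$ is a path
\[o_1,\ o_2,\ \dots,\ o_{2m+1}\qquad(m\geq0)\]
that ends at the last occurrence of $x_i$. Here $\{o_1,o_2\},\{o_3,o_4\},\dots$ are $\Delta$-pairs and $\{o_2,o_3\},\{o_4,o_5\},\dots$ are $\Gamma$-pairs. The occurrences with odd index are positive, and the others are negative. We call this path \emph{wire $i$}. Components other than wires are cycles.

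For $v\in T^n$ let $\lambda_v$ label the positive occurrences on wire $i$ by $v_i$, the negative ones by $-v_i$, and the cycles by $0$. From now on a subformula means an occurrence of a subformula of $C$. For a subformula $X$, let $X(v)$ be its value under $\lambda_v$, and put
\[c_i(X)=\#\{\mbox{positive occurrences of wire $i$ in }X\}-\#\{\mbox{negative ones}\}.\]
In particular $c_i(C)=1$ for every $i$.

A \emph{step in direction $i$} is a pair $(v,v')$ of vectors that differ only at $i$ and satisfy
\[v_i<v'_i,\qquad\gamma(v)=-1,\qquad\delta^\bot(v')=1.\]

\begin{lem}\label{step}
Let $(v,v')$ be a step in direction $i$, and let $X$ be a subformula. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $X$ meets a wire $j\neq i$ with $v_j\neq0$;
\item $X$ meets wire $i$, and $v_i=-1$, $v'_i=1$.
\end{enumerate}
Then $X(v')-X(v)=2c_i(X)$.
\end{lem}
\begin{proof}
Let wire $i$ have $2m+1$ occurrences. For $0\leq k\leq2m+1$, let $\mu_k$ agree with $\lambda_{v'}$ on the last $k$ of them and with $\lambda_v$ elsewhere. Thus $\mu_0=\lambda_v$ and $\mu_{2m+1}=\lambda_{v'}$.

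If $k$ is even, then $\mu_k$ respects the $\Gamma$-pairs and the first occurrences carry $v$. By (U), $C(\mu_k)=-1$. If $k$ is odd, then $\mu_k$ respects the $\Delta$-pairs and the last occurrences carry $v'$. By (L), $C(\mu_k)=1$.

So the value of $C$ changes at every passage from $\mu_k$ to $\mu_{k+1}$. This passage changes the label of a single occurrence $o$. The label rises if $o$ is positive and falls if $o$ is negative.

If $o$ is outside $X$, the value of $X$ stays the same. If $o$ is inside $X$, the value of $X$ must change, since $C$ depends on $o$ only through $X$. By monotonicity it moves in the same direction as the label of $o$. Under either assumption, $X$ contains a nonzero label in every $\mu_k$, so its value is always $\pm1$. Each change is therefore $2$ for a positive $o$ and $-2$ for a negative $o$. Summing over $k$ proves the claim.
\end{proof}

\subsection{Modules}
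For a subformula $X$ put $W(X)=\{i\mid c_i(X)\neq0\}$.

\begin{lem}\label{module}
The set $W(X)$ is a module of $G$.
\end{lem}
\begin{proof}
Write $c_i$ for $c_i(X)$. Note that $X$ meets wire $i$ whenever $i\in W(X)$.

Let $a\in W(X)$. By (\ref{one}), the pair $(-e_a,e_a)$ is a step. Lemma~\ref{step}(b) gives $X(e_a)-X(-e_a)=2c_a$. Hence
\begin{equation}\label{single}
c_a=\pm1,\qquad X(e_a)=c_a,\qquad X(-e_a)=-c_a.
\end{equation}

Next let $a,b\in W(X)$ be distinct. We claim that $c_a=c_b$. All the steps below come from (\ref{one}), (\ref{two}) and monotonicity.
\begin{itemize}
\item If $(a,b)\in G$, then $(e_a-e_b,\,e_a)$ is a step in direction $b$. Lemma~\ref{step}(a), with wire $a$, gives $X(e_a-e_b)=c_a-2c_b$.
\item If $(a,b)\notin G$, then $(-e_b,\,e_a-e_b)$ is a step in direction $a$. Lemma~\ref{step}(a), with wire $b$, gives $X(e_a-e_b)=2c_a-c_b$.
\end{itemize}
In both cases the value must lie in $T$, which forces $c_a=c_b$.

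Now suppose that some $k\notin W(X)$ distinguishes $a$ from $b$. Up to exchanging $a$ and $b$, there are two cases.

Assume that $(b,k)\in G$ and $(a,k)\notin G$. Put $p=e_b-e_k$. Then $\gamma(p)=-1$ and
\[\delta^\bot(p+e_a)\geq\delta^\bot(e_a-e_k)=1.\]
So $(p,e_b)$ is a step in direction $k$, and $(p,p+e_a)$ is a step in direction $a$. Lemma~\ref{step}(a) applies to both, with wire $b$. As $c_k=0$, we obtain
\[X(p+e_a)=X(e_b)-2c_k+2c_a=c_b+2c_a=\pm3,\]
which is impossible.

Assume that $(k,b)\in G$ and $(k,a)\notin G$. Put $p=e_k-e_a$. Then $\delta^\bot(p)=1$ and
\[\gamma(p-e_b)\leq\gamma(e_k-e_b)=-1.\]
So $(-e_a,p)$ is a step in direction $k$, and $(p-e_b,p)$ is a step in direction $b$. Lemma~\ref{step}(a) applies to both, with wire $a$. We obtain
\[X(p-e_b)=X(-e_a)+2c_k-2c_b=-c_a-2c_b=\pm3,\]
which is again impossible.
\end{proof}

\begin{lem}\label{arity}
If $G$ is prime and $n\geq2$, then $C$ contains a connective of arity at least $n$.
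\end{lem}
\begin{proof}
The set $W(C)$ contains all $n$ ports. Let $X$ be a minimal subformula with this property. It is neither a literal nor the unit, so $X=f(X_1,\dots,X_k)$. By minimality, Lemma~\ref{module} and primality, each $W(X_j)$ has at most one element. Since $c_i(X)=\sum_jc_i(X_j)$ is nonzero for every $i$, these sets cover all the ports. Hence $k\geq n$.
\end{proof}

Lemmas~\ref{provable}, \ref{prime} and~\ref{arity} together give our main result.

\begin{thm}\label{main}
For every $n\geq3$, the implication $\Delta_n^\bot\multimap\Gamma_n$ is a theorem of BV, and each of its interpolants in any $\Pom(\Sigma)$ contains a connective of arity at least $n$.

Consequently, if the arities in $\Sigma$ are bounded, no set of formulas $L$ with $\mathrm{BV}\subseteq L\subseteq\Pom(\Sigma)$ has Craig interpolation. In particular, (\ref{small}) has no interpolant in BV, in Pomset logic, or in any logic between them. \qed
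\end{thm}

\section{Variations of the logic}
We consider two ways of enriching the language. Additives and exponentials leave the counterexample intact. Admitting all multiplicative connectives removes it.

\subsection{Adding additives and exponentials}\label{sec:exp}
Extend the language of BV by $\with$, $\oplus$, $\top$, $\mathbf 0$, $!$ and $?$, with the usual duality. Let $\vdash^+$ be the least preorder on the larger language that satisfies (i)--(iii) and the following conditions.
\begin{enumerate}
\item[(iv)] The formula $A\with B$ is a greatest lower bound of $A$ and $B$, and $\top$ is a greatest element.
\item[(v)] The modality $!$ is monotone, and
\[!A\vdash^+A,\qquad!A\vdash^+\I,\qquad!A\vdash^+{!A}\otimes{!A},\qquad!A\vdash^+{!!A},\]
\[!A\otimes{!B}\vdash^+{!(A\otimes B)},\qquad\I\vdash^+{!\I}.\]
\end{enumerate}
The additive and exponential rules of MAV~\cite{Horne} and NEL~\cite{NEL} are standard consequences of these laws. The medial rule of MAV, the only one of them that involves seq, follows from (iv) and monotonicity of $\sq$. So every theorem $A$ of either system satisfies $\I\vdash^+A$.

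We will extract a multiplicative interpolant from an arbitrary one. Let $\Phi$ be the set of formulas of BV, and let $\Phi_C$ consist of those whose variables all occur in $C$. For $U,V\subseteq\Phi$ put
\[\up U=\{b\mid a\vdash b\mbox{ for some }a\in U\},\qquad\overline U=\{a\mid a^\bot\notin U\},\]
and $U\otimes V=\{a\otimes b\mid a\in U,\ b\in V\}$. Let $U^*$ be the closure of $U\cup\{\I\}$ under $\otimes$.

\begin{defi}
The relation $C\Vdash U$, read ``$C$ \emph{forces} $U$'', is defined by induction on $C$.
\begin{itemize}
\item A literal or $\I$ forces $U$ iff it belongs to $U$.
\item The unit $\top$ forces every set, and $C\with D\Vdash U$ iff $C\Vdash U$ and $D\Vdash U$.
\item $C\otimes D\Vdash U$ iff $V\otimes W\subseteq U$ for some $V,W$ with $C\Vdash V$ and $D\Vdash W$.
\item $C\sq D\Vdash U$ iff $C\Vdash\{c\mid D\Vdash\{d\mid c\sq d\in U\}\}$.
\item $!C\Vdash U$ iff $V^*\subseteq U$ for some $V$ with $C\Vdash V$.
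\item If the main connective of $C$ is $\pa$, $\oplus$, $\mathbf 0$ or $?$, then $C\Vdash U$ iff $C^\bot\not\Vdash\overline U$.
\end{itemize}
\end{defi}

\begin{lem}\label{force}
For every formula $C$ the following hold.
\begin{enumerate}[(a)]
\item $C^\bot\Vdash U$ iff $C\not\Vdash\overline U$.
\item If $C\Vdash U$ and $U\cap\Phi_C\subseteq U'$, then $C\Vdash U'$.
\item If $C\in\Phi$, then $C\Vdash U$ iff $C\in U$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $C$. The map $U\mapsto\overline U$ is an involution, so the only case of (a) that needs an argument is seq. By the induction hypothesis,
\begin{align*}
C\sq D\not\Vdash\overline U
&\iff C\not\Vdash\{c\mid D\Vdash\{d\mid c^\bot\sq d^\bot\notin U\}\}\\
&\iff C^\bot\Vdash\{c\mid D\not\Vdash\{d\mid c\sq d^\bot\notin U\}\}\\
&\iff C^\bot\Vdash\{c\mid D^\bot\Vdash\{d\mid c\sq d\in U\}\}.
\end{align*}

For (b), in the clauses for $\otimes$ and $!$ replace the witnesses $V,W$ by $V\cap\Phi_C$ and $W\cap\Phi_D$. In the clause for seq apply the induction hypothesis first to $D$, for each $c\in\Phi_C$, and then to $C$. Literals, $\I$, $\top$ and $\with$ are immediate. The property passes from $C$ to $C^\bot$ by (a), because $U\cap\Phi_C\subseteq U'$ implies $\overline{U'}\cap\Phi_C\subseteq\overline U$.

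Part (c) follows directly from the clauses.
\end{proof}

\begin{lem}\label{sound}
If $C\vdash^+D$ and $C\Vdash U$, then $D\Vdash\up U$.
\end{lem}
\begin{proof}
Write $C\preceq D$ if $C\Vdash U$ implies $D\Vdash\up U$ for every $U$. By Lemma~\ref{force}(b), forcing is monotone in $U$, so $\preceq$ is a preorder. We check that it satisfies (i)--(v).

For (i), unfold both sides of a law. The resulting conditions differ only by the same law applied to elements of $\Phi$, and $\up U$ is closed under it. Condition (iv) is immediate.

Monotonicity of $\otimes$ and $!$ follows from $\up V\otimes\up W\subseteq\up(V\otimes W)$ and $(\up V)^*\subseteq\up(V^*)$. For seq, use the notation $U_c=\{d\mid c\sq d\in U\}$. Let $C\preceq C'$ and $D\preceq D'$, and let $C$ force $S=\{c\mid D\Vdash U_c\}$. Then $C'\Vdash\up S$. If $c\in S$ and $c\vdash c'$, then $D'$ forces $\up(U_c)$, which is contained in $(\up U)_{c'}$. Hence $C'\sq D'\Vdash\up U$.

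For the interchange law in (ii), let $C\sq C'\Vdash V$ and $D\sq D'\Vdash W$, with $V\otimes W\subseteq U$. Then $C$ forces $S=\{c\mid C'\Vdash V_c\}$ and $D$ forces $S'=\{d\mid D'\Vdash W_d\}$. So $C\otimes D\Vdash S\otimes S'$. For $c\in S$ and $d\in S'$, the formula $C'\otimes D'$ forces $V_c\otimes W_d$. By the interchange law in BV, this set is contained in $(\up U)_{c\otimes d}$. Hence $(C\otimes D)\sq(C'\otimes D')\Vdash\up U$.

For (iii), Lemma~\ref{force}(a) shows that $C\preceq D^\bot$ iff, whenever $C\Vdash V$ and $D\Vdash W$, there are $c\in V$ and $d\in W$ with $c\vdash d^\bot$. This condition is symmetric in $C$ and $D$, which gives the first rule. Likewise $C\otimes D\preceq E^\bot$ iff any three sets forced by $C$, $D$, $E$ contain respective elements with $c\otimes d\vdash e^\bot$. This is symmetric in $D$ and $E$, which gives the second rule.

The six laws of (v) follow, in order, from
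\[V\subseteq V^*,\qquad\I\in V^*,\qquad V^*\otimes V^*\subseteq V^*,\qquad V^{**}=V^*,\]
\[(V\otimes W)^*\subseteq\up(V^*\otimes W^*),\qquad\{\I\}^*\subseteq\up\{\I\}.\qedhere\]
\end{proof}

\begin{thm}\label{exp}
Let $A,B$ be formulas of BV with $A\vdash^+C\vdash^+B$. Then $A\vdash C_0\vdash B$ for some $C_0\in\Phi_C$.

Consequently (\ref{small}) has no interpolant in NEL, in MAV, or in the logic $\{A\mid\I\vdash^+A\}$, which contains both.
\end{thm}
\begin{proof}
By Lemma~\ref{force}(c), $A$ forces $\{A\}$. By Lemma~\ref{sound}, $C$ forces $\up\{A\}$. By Lemma~\ref{force}(b), it also forces $V=\up\{A\}\cap\Phi_C$. Hence $B\Vdash\up V$, that is, $B\in\up V$. So some $C_0\in V$ satisfies $C_0\vdash B$.

Thus an interpolant of (\ref{small}) for $\vdash^+$ would yield one in BV, contrary to Theorem~\ref{main}.
\end{proof}

\subsection{Adding all connectives}
Let $\Sigma_\infty$ be the signature of all connectives. By definition $\Pom(\Sigma_\infty)$ is conservative over Pomset logic.

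It is also a logic in the usual sense. For substitution, link the substituted copies occurrence by occurrence. For cut, compose two valid linkings along the paths through the cut formula. A labelling that respects the composite extends along these paths, with $0$ on the cycles, and (\ref{res}) then shows that the composite is valid.

\begin{thm}\label{all}
The logic $\Pom(\Sigma_\infty)$ has Craig interpolation. An interpolant of $A\multimap B$ can always be chosen to be $\I$, or a single connective applied to literals that occur in both $A$ and $B$.
\end{thm}
\begin{proof}
Fix a valid linking of $A^\bot\pa B$. Let $l_1,\dots,l_n$ be the occurrences in $B$ that are linked to occurrences in $A^\bot$. Each of these literals occurs in $A$ as well.

If $n=0$, labelling one side by $0$ shows that the linking is valid on the other side. Then $\I$ is an interpolant.

Otherwise, let $\gamma$ be the decoration of $B$. That is, $\gamma(v)$ is the least value of $B$ over the labellings that give $l_i$ the label $v_i$ and respect the pairs inside $B$. The map $\gamma$ is monotone, and it is nonzero at every $v\neq0$. Labelling $A^\bot$ by $0$ shows that $\gamma(0)\geq0$, and the zero labelling shows that $\gamma(0)\leq0$. So $\gamma$ is a connective.

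Put $C=\gamma(l_1,\dots,l_n)$. The evident linking of $C^\bot\pa B$ is valid by (\ref{res}) and the definition of $\gamma$. The evident linking of $A^\bot\pa C$ is valid because $\gamma(v)$ is attained by some labelling of $B$, and the original linking is valid.
\end{proof}

\begin{rem}
All connectives of arity at most two are expressible in $\Sigma_0$. So the same proof gives an interpolant in Pomset logic whenever at most two links join $A^\bot$ to $B$. In this sense the three ports of (\ref{small}) are as few as possible. Theorem~\ref{all} also shows that the bound $n$ in Theorem~\ref{main} is attained.
\end{rem}

\section{Relationship with other properties and systems}
\subsection{Normal forms of derivations}
In SBV the only rule that creates occurrences of literals is the atomic identity $\I\vdash x\pa x^\bot$. The only rule that removes them is the atomic cut $x\otimes x^\bot\vdash\I$. The normal form recalled in the introduction fails for this system.

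\begin{cor}
The conclusion of (\ref{small}) is derivable from its premise in SBV, but by no derivation in which all cuts precede all identities.
\end{cor}
\begin{proof}
In such a derivation, take a formula that comes after all cuts and before all identities. Each of its variables occurs in both the premise and the conclusion, so it is an interpolant.
\end{proof}

\subsection{Deductive interpolation}
Say that $B$ \emph{follows from} $A$ in $L$ if $A^{\otimes m}\multimap B\in L$ for some $m\geq0$. This allows the hypothesis to be used any number of times. Interpolation fails for this relation too.

\begin{cor}
Let $\mathrm{BV}\subseteq L\subseteq\Pom(\Sigma)$, where $n\geq3$ and all arities in $\Sigma$ are less than $n$. There is no formula $C$ in the variables $x_1,\dots,x_n$ such that $C$ follows from $\Delta_n^\bot$ and $\Gamma_n$ follows from $C$.
\end{cor}
\begin{proof}
Suppose that $(\Delta_n^\bot)^{\otimes m}\multimap C$ and $C^{\otimes l}\multimap\Gamma_n$ are in $L$. Let $c$ be the number of positive occurrences of $x_1$ in $C$ minus the number of negative ones. Both implications have linkings, so $m=c$ and $lc=1$. Hence $m=l=1$, and $C$ is an interpolant, contrary to Theorem~\ref{main}.
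\end{proof}

\subsection{Semicommutative logic}
Slavnov's logic ScMLL+Mix has two dual ordered connectives $\vec\otimes$ and $\vec\wp$ in place of seq. Its proof-nets are defined by a test in two rounds. The first round treats $\vec\otimes$ as a tensor and $\vec\wp$ as a par, and forbids cycles. The second treats the two ordered connectives alike. He proves that the cut-free nets without $\vec\otimes$ are exactly those of Pomset logic, with $\vec\wp$ read as seq~\cite[Sections 4 and 5]{Slavnov}.

\begin{cor}
The logic ScMLL+Mix does not have Craig interpolation.
\end{cor}
\begin{proof}
Reading seq as $\vec\wp$ makes the sequent $\Gamma_3,\Delta_3$ derivable in ScMLL+Mix.

Conversely, replace every $\vec\otimes$ by $\vec\wp$ in a cut-free net. This only removes edges in the first round and does not affect the second. So reading both ordered connectives as seq sends theorems to theorems of Pomset logic. This reading commutes with negation. An interpolant in ScMLL+Mix would therefore give an interpolant of (\ref{small}) in Pomset logic.
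\end{proof}

\section{Conclusion and further work}
We showed that Craig interpolation fails for BV, Pomset logic, NEL and MAV. Private variables allow a sequent to realize reachability relations that no formula in the common variables can express. These relations include prime graphs of every size from three on, so multiplicative connectives of bounded arity cannot restore the property. Taking the decorations themselves as connectives does restore it.

Two questions remain. We have not identified a least extension of BV with interpolation; in particular, we do not know whether the connectives given by directed graphs~\cite{AHMS} suffice. Also, Theorem~\ref{exp} treats additives and exponentials only over the three basic connectives. Combining it with Theorem~\ref{main} would require a choice of laws relating the exponentials to the new connectives.

\end{document}
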